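\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\detp}{{\det}_+}

\begin{document}

\begin{center}
{\Large\bf AN ELEMENTARY PROOF OF THE $L^\infty$ ESTIMATE FOR FULLY NONLINEAR EQUATIONS ON HERMITIAN MANIFOLDS}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A short, self-contained proof is given of the $L^\infty$ estimate of Guo and Phong on compact Hermitian manifolds, for the full range $p>n$ of entropy exponents. The main step is to count the holomorphic polynomials which concentrate on a sublevel set of the solution. No auxiliary equation is solved, and no result from pluripotential theory or elliptic theory is used. The only tools beyond calculus are the mean value inequality for holomorphic functions and the Poincar\'e inequality.
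\end{abstract}

\section{Introduction}

The $L^\infty$ estimate for the complex Monge-Amp\`ere equation was a central step in Yau's proof of the Calabi conjecture \cite{Y}. Ko{\l}odziej \cite{K} showed by pluripotential theory that it holds when the right hand side is only slightly better than integrable. Under such weak hypotheses, the estimate was extended to a large class of fully nonlinear equations by Guo, Phong, and Tong \cite{GPT} on K\"ahler manifolds, and by Guo and Phong \cite{GP} on Hermitian manifolds. These extensions rest on deep theorems about the Monge-Amp\`ere equation. Our purpose is to prove the main theorem of \cite{GP} without any of them.

\medskip
We first recall the statement. Let $(X,\omega)$ be a compact connected Hermitian manifold of complex dimension $n$, without boundary. Put
\[
\Gamma_n=\{\lambda\in\mathbb R^n:\lambda_j>0\text{ for all }j\},\qquad
\Gamma_1=\{\lambda\in\mathbb R^n:\lambda_1+\cdots+\lambda_n>0\}.
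\]
The operator is a differentiable function $f:\Gamma\to\mathbb R_+$ such that

\smallskip
(1) $\Gamma$ is a symmetric cone and $\Gamma_n\subset\Gamma\subset\Gamma_1$;

(2) $f$ is symmetric and homogeneous of degree one;

(3) $\partial f/\partial\lambda_j>0$ on $\Gamma$ for every $j$;

(4) $\prod_{j=1}^n\partial f/\partial\lambda_j\ge\gamma$ on $\Gamma$, for a constant $\gamma>0$.

\smallskip\noindent
For $\varphi\in C^2(X)$, write $\omega_\varphi=\omega+\ddbar\varphi$, and let $\lambda[h_\varphi]$ be the eigenvalues of the endomorphism $h_\varphi=\omega^{-1}\cdot\omega_\varphi$. Given a continuous function $F$, the equation is
\begin{equation}\label{main}
f(\lambda[h_\varphi])=e^F,\qquad \lambda[h_\varphi]\in\Gamma .
\end{equation}

\begin{theorem}[Guo-Phong]\label{thm}
Let $f$ satisfy (1-4), let $p>n$, and let $\varphi\in C^2(X)$ solve \eqref{main} with $\sup_X\varphi=0$. Then
\[
{\sup}_X|\varphi|\le C,
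\]
where $C$ depends only on $X,\omega,n,p,\gamma$, and an upper bound for the entropy
\[
\|e^{nF}\|_{L^1(\log L)^p}=\int_X(1+|F|^p)e^{nF}\omega^n .
\]
\end{theorem}

The proof also gives the following bound, which for the Monge-Amp\`ere equation is the volume estimate of \cite[Corollary 1]{GP}.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm}, $\int_Xe^{nF}\omega^n\ge c$, where $c>0$ depends only on the same quantities as $C$.
\end{corollary}

Let us review the existing proofs. For the Hermitian Monge-Amp\`ere equation, the estimate goes back to Tosatti and Weinkove \cite{TW} and, under integral bounds, to Dinew and Ko{\l}odziej \cite{DK}. The proof in \cite{GP} compares $\varphi$ with solutions of auxiliary Monge-Amp\`ere equations on a ball, and then runs a De Giorgi iteration. It takes as input the existence theorem of Caffarelli, Kohn, Nirenberg, and Spruck \cite{CKNS}, Ko{\l}odziej's exponential integrability theorem \cite{K}, and the weak Harnack inequality. The later variants of Qiao \cite{Q}, Liu \cite{L}, and Mc Gowan \cite{MG} keep the auxiliary equations, the exponential estimate, and the iteration.

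Guedj and Lu \cite{GL} found a short reduction to the Monge-Amp\`ere case, by means of either the $C^{1,1}$ regularity of envelopes or a global auxiliary equation. They derive the Monge-Amp\`ere case, in the K\"ahler setting, from Yau's theorem and the Skoda-Zeriahi integrability theorem. The recent Hermitian Monge-Amp\`ere estimates of Dang, Zhang, and Zhou \cite{DZZ} use Cegrell's theory and envelopes.

\medskip
The strategy here is different. For any $C^2$ function $u$ on a ball, consider the polynomials of degree at most $d$ in $L^2(e^{-mu})$. A polynomial is controlled everywhere by its size on $\{u<s\}$. Hence, if $t>s$ and $m$ is a suitable multiple of $d$, all these polynomials are concentrated on $\{u<t\}$. On the other hand, by the mean value inequality, the set $\{u<t\}$ can carry only about $m^n\int_{\{u<t\}}\det(u_{j\bar k})$ orthonormal holomorphic functions, where only points with $\ddbar u>0$ contribute. There are at least $d^n/n!$ orthonormal polynomials, so this integral cannot be small.

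Together with the entropy bound, this shows that $\varphi$ is close to its minimum on a set of definite volume. The same lemma applies to $-\varphi$, and the Poincar\'e inequality then bounds the distance between the minimum and the maximum. Thus none of the three inputs of \cite{GP} is needed.

\medskip
The ingredients have well-known sources, although we prove them in the form required. Lemma \ref{remez} is a crude Remez inequality, and the reduction to rays in its proof is that of Brudnyi and Ganzburg \cite{BG}. The bound \eqref{inside} is a non-sharp form of Berman's local version \cite{B1} of Demailly's holomorphic Morse inequalities \cite{D}. The closest precedent for the count is \cite{B2}, where Berman combines this bound with the decay of the Bergman function off a contact set to identify equilibrium measures. For plurisubharmonic $u$, Lemma \ref{count} is essentially what the comparison principle and the volume-capacity inequality give in \cite{K}; see \cite{BJZ} for the link between the latter inequality and polynomials. The statement of Lemma \ref{local} is a variant of Liu's complex Alexandrov-Bakelman-Pucci estimate \cite{L}. The localization at a minimum follows B{\l}ocki \cite{Bl} and \cite{GP}, and the use of a logarithm in the last step is Moser's \cite{M}. What appears to be new is the use of the polynomial count to prove the $L^\infty$ estimate directly.

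\section{The key local estimate}

Let $B$ be the unit ball of $\mathbb C^n$. We write $dV$ and $|E|$ for Lebesgue measure, normalized so that $|B|=1$. For a Hermitian matrix $H$ with eigenvalues $\mu_j$, put
\[
\detp H=\prod_{j=1}^n\max(\mu_j,0).
\]
This is $\det H$ if $H>0$, and $0$ otherwise. We also write $\log_+x=\log\max(x,1)$.

\begin{lemma}\label{local}
Let $u$ be a real $C^2$ function near $\overline B$, with $u(0)<0$ and $u>1$ on $\partial B$. Put $D=\detp(u_{j\bar k})$, and suppose that
\[
\int_BD(\log_+D)^p\,dV\le K
\]
for some $p>n$. Then there is a constant $c=c(n,p,K)>0$ such that
\[
|\{z\in B:u(z)<1\}|\ge c\qquad\text{and}\qquad\int_BD\,dV\ge c .
\]
\end{lemma}

The proof requires two lemmas. The first says that a polynomial cannot be very small on a large set. Put $\kappa=8n4^n$.

\begin{lemma}\label{remez}
Let $d\ge1$, let $P$ be a holomorphic polynomial of degree at most $d$, and let $E\subset B$ have positive measure. Then for every $x\in B$,
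\[
|P(x)|^2\le\Big(\frac{\kappa}{|E|}\Big)^{5d}\int_E|P|^2\,dV .
\]
\end{lemma}

\noindent{\it Proof.} We may assume $P(x)=1$. For each unit vector $\theta$, factor $P(x+r\theta)=\prod_{j=1}^d(1-b_jr)$, where the $b_j\in\mathbb C$ may vanish. By the arithmetic-geometric mean inequality,
\[
\int_0^2|P(x+r\theta)|^{-\frac1{2d}}\,dr\le\frac1d\sum_{j=1}^d\int_0^2|1-b_jr|^{-\frac12}\,dr\le8 .
\]
Indeed, $|1-br|^{-1/2}$ is at most $\sqrt2$ if $|b|\le1/4$, and at most $2|r-{\rm Re}(1/b)|^{-1/2}$ otherwise. In polar coordinates about $x$ we have $dV=2nr^{2n-1}dr\,d\sigma(\theta)$, with $\sigma$ a probability measure, and $r<2$ on $B$. Hence $\int_B|P|^{-1/(2d)}dV\le\kappa$. Jensen's inequality for the convex function $\tau\mapsto\tau^{-4d}$ now gives
\[
\frac1{|E|}\int_E|P|^2\,dV\ge\Big(\frac1{|E|}\int_E|P|^{-\frac1{2d}}\,dV\Big)^{-4d}\ge\Big(\frac{|E|}{\kappa}\Big)^{4d}.
\]
The lemma follows, since $|E|\ge(|E|/\kappa)^d$. Q.E.D.

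\bigskip
We come to the main step. With $u$ as in Lemma \ref{local}, set
\[
\Omega_s=\{z\in B:u(z)<s\},\qquad L(s)=\log\frac{\kappa}{|\Omega_s|},\qquad 0\le s\le1 .
\]
Each $\Omega_s$ is open, contains $0$, and has compact closure in $B$. In particular, $1\le L(s)\le L(0)<\infty$.

\begin{lemma}\label{count}
For $0\le s<t\le1$, we have
\begin{equation}\label{eq:count}
\Big(\frac{t-s}{5L(s)}\Big)^n\le e\,n!\int_{\Omega_t}D\,dV .
\end{equation}
\end{lemma}

\noindent{\it Proof.} Let $d$ be a large integer, and define the real number $m$ by
\[
m(t-s)=5d\,L(s).
\]
Give the space of holomorphic polynomials of degree at most $d$ the norm $\|P\|^2=\int_B|P|^2e^{-mu}dV$. For an orthonormal basis $\{P_\alpha\}$, consider the Bergman function
\[
\rho(x)=\sum_\alpha|P_\alpha(x)|^2e^{-mu(x)}=\max_{\|P\|=1}|P(x)|^2e^{-mu(x)},
\]
where the second equality follows from the Cauchy-Schwarz inequality. Its integral is the dimension of the space:
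\begin{equation}\label{dimension}
\int_B\rho\,dV=\binom{n+d}{n}\ge\frac{d^n}{n!}.
\end{equation}
We bound $\rho$ separately outside and inside $\Omega_t$. Let $\|P\|=1$.

\medskip
{\it Outside $\Omega_t$.} We have $\int_{\Omega_s}|P|^2dV\le e^{ms}$. If $u(x)\ge t$, then Lemma \ref{remez} with $E=\Omega_s$ gives $|P(x)|^2e^{-mu(x)}\le e^{5dL(s)+ms-mt}=1$. Thus
\begin{equation}\label{outside}
\rho\le1\quad\text{on }B\setminus\Omega_t .
\end{equation}

{\it Inside $\Omega_t$.} Fix $\varepsilon>0$. Let $A_x(\zeta)$ be the Hermitian form obtained from $\sum u_{j\bar k}(x)\zeta_j\bar\zeta_k$ by replacing each eigenvalue $\mu$ with $\max(\mu,0)+\varepsilon$. By Taylor's formula and the uniform continuity of the second derivatives of $u$, there is $r>0$, independent of $d$, such that for all $x\in\Omega_t$ and $|\zeta|<r$ we have $x+\zeta\in B$ and
\begin{equation}\label{taylor}
u(x+\zeta)\le u(x)+2\,{\rm Re}\,q_x(\zeta)+A_x(\zeta).
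\end{equation}
Here $q_x(\zeta)=\sum u_j(x)\zeta_j+\frac12\sum u_{jk}(x)\zeta_j\zeta_k$ is holomorphic in $\zeta$.

Take $d$ so large that $m\varepsilon r^2\ge1$. The ellipsoid $S=\{\zeta:A_x(\zeta)<1/m\}$ then lies in $\{|\zeta|<r\}$. It is the image of $B$ under a complex linear map, and $|S|^{-1}=m^n\det A_x$. Apply the mean value inequality on $S$ to the holomorphic function $P(x+\zeta)e^{-mq_x(\zeta)}$, and then use \eqref{taylor}:
\begin{align*}
|P(x)|^2e^{-mu(x)}
&\le\frac1{|S|}\int_S|P(x+\zeta)|^2e^{-m(u(x)+2\,{\rm Re}\,q_x(\zeta))}\,dV(\zeta)\\
&\le\frac e{|S|}\int_S|P(x+\zeta)|^2e^{-mu(x+\zeta)}\,dV(\zeta)\le\frac e{|S|}.
\end{align*}
Thus
\begin{equation}\label{inside}
\rho(x)\le e\,m^n\det A_x\quad\text{for }x\in\Omega_t .
\end{equation}

Combining \eqref{dimension}, \eqref{outside}, and \eqref{inside}, we obtain
\[
\frac{d^n}{n!}\le1+e\,m^n\int_{\Omega_t}\det A_x\,dV(x).
\]
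Divide by $m^n$ and let $d\to\infty$, noting that $d/m=(t-s)/(5L(s))$ is fixed. Then let $\varepsilon\to0$, so that $\det A_x\to D(x)$ uniformly. This gives \eqref{eq:count}. Q.E.D.

\bigskip
\noindent{\it Proof of Lemma \ref{local}.} Let $0<s\le1$. Split $\Omega_s$ according to whether or not $D\le e^{L(s)/2}$. Since $|\Omega_s|=\kappa e^{-L(s)}$,
\[
\int_{\Omega_s}D\,dV\le\kappa e^{-L(s)/2}+K\Big(\frac2{L(s)}\Big)^p\le C(n,p,K)\,L(s)^{-p}.
\]
Lemma \ref{count}, applied to the levels $s/2$ and $s$, therefore gives
\begin{equation}\label{doubling}
s\,L(s)^{p/n}\le C_0\,L(s/2),\qquad C_0=C_0(n,p,K).
\end{equation}
Put $a=n/(p-n)>0$, so that $p/n=1+1/a$, and let
\[
M=\sup_{0<s\le1}s^aL(s).
\]
Multiplying \eqref{doubling} by $s^a$, we find $(s^aL(s))^{1+1/a}\le2^aC_0M$ for every $s$, and hence $M^{1+1/a}\le2^aC_0M$. Since $M\le L(0)$ is finite, it follows that
\[
M\le(2^aC_0)^a .
\]
Now $L(1)\le M$, which is the lower bound for $|\Omega_1|$. Also $L(1/2)\le2^aM$, so Lemma \ref{count} with the levels $1/2$ and $1$ gives the lower bound for $\int_BD\,dV$. Q.E.D.

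\section{The case of compact Hermitian manifolds}

We first transfer Lemma \ref{local} to $X$. No equation is involved at this stage.

\begin{lemma}\label{global}
Let $\psi\in C^2(X)$ and $G=\detp h_\psi$. Suppose that $\int_XG(1+\log_+G)^p\omega^n\le K$ for some $p>n$. Then there is a constant $c=c(X,\omega,n,p,K)>0$ such that
\[
\int_{\{\psi<\min_X\psi+1\}}\omega^n\ge c\qquad\text{and}\qquad\int_XG\,\omega^n\ge c .
\]
\end{lemma}

\noindent{\it Proof.} By compactness, there is $\eta=\eta(X,\omega)\in(0,1)$ such that every point of $X$ is the origin of a holomorphic chart $z$ whose image contains $\overline B$, with
\[
\eta\,\ddbar|z|^2\le\omega\le\eta^{-1}\ddbar|z|^2\quad\text{on }\overline B .
\]
Take such a chart at a minimum point $x_0$ of $\psi$, and set
\[
u=\frac3\eta\big(\psi-\psi(x_0)\big)+3|z|^2-1 .
\]
Then $u(0)=-1$, $u\ge2$ on $\partial B$, and $\psi<\psi(x_0)+1$ wherever $u<1$. Moreover $\ddbar u\le3\eta^{-1}\omega_\psi$. At points where $\ddbar u>0$ we therefore have $\omega_\psi>0$ and may take determinants. Hence
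\[
\detp(u_{j\bar k})\le(3\eta^{-2})^n\,G\quad\text{on all of }B .
\]
The measures $\omega^n$ and $dV$ are comparable on $B$, with constants depending only on $n$ and $\eta$. Both assertions now follow from Lemma \ref{local}. Q.E.D.

\bigskip
\noindent{\it Proof of Theorem \ref{thm}.} We check that Lemma \ref{global} applies to both $\varphi$ and $-\varphi$. For $\lambda\in\Gamma_n$, Euler's identity, the arithmetic-geometric mean inequality, and condition (4) give the familiar determinant majorization (see \cite{GPT,HL})
\[
f(\lambda)=\sum_{j=1}^n\lambda_j\frac{\partial f}{\partial\lambda_j}\ge n\,(\gamma\,\lambda_1\cdots\lambda_n)^{1/n}.
\]
Consequently,
\begin{equation}\label{major}
\detp h_\varphi\le n^{-n}\gamma^{-1}e^{nF}\quad\text{on }X,
\end{equation}
and the lemma applies to $\varphi$, with $K$ controlled by $n,p,\gamma$, and the entropy. Next, ${\rm tr}\,h_\varphi>0$ because $\Gamma\subset\Gamma_1$. Thus $h_{-\varphi}=2I-h_\varphi$ has trace less than $2n$, so $\detp h_{-\varphi}\le2^n$, and the lemma applies to $-\varphi$ as well. We conclude that each of the sets
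\[
X_-=\{\varphi<{\min}_X\varphi+1\},\qquad X_+=\{\varphi>-1\}
\]
has volume at least $c$, where $c>0$ depends only on the quantities listed in the theorem.

\medskip
It remains to compare the values of $\varphi$ on these two sets. Let $w=\log(1-\varphi)$ and $\Delta={\rm tr}_\omega\,\ddbar$. The constants $C_1,C_2$ below depend only on $(X,\omega)$. Since $\Delta\varphi>-n$ and $1-\varphi\ge1$,
\[
\Delta w=\frac{-\Delta\varphi}{1-\varphi}-|\partial w|_\omega^2\le n-|\partial w|_\omega^2 .
\]
By Stokes' theorem, $\int_X\Delta w\,\omega^n=n\int_Xi\bar\partial w\wedge\partial(\omega^{n-1})$. Hence
\[
\int_X|\partial w|_\omega^2\,\omega^n\le n\int_X\omega^n+C_1\int_X|\partial w|_\omega\,\omega^n ,
\]
and the Cauchy-Schwarz inequality shows that the left hand side is bounded in terms of $(X,\omega)$. If $\overline w$ is the mean value of $w$, the Poincar\'e inequality on the compact connected manifold $X$ gives
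\[
\int_X(w-\overline w)^2\,\omega^n\le C_2 .
\]
So there are points $x_\pm\in X_\pm$ with $|w(x_\pm)-\overline w|\le\sqrt{C_2/c}$. Since $w(x_+)<\log2$, we obtain
\[
{\sup}_X|\varphi|=-{\min}_X\varphi<1-\varphi(x_-)=e^{w(x_-)}\le2\exp\big(2\sqrt{C_2/c}\,\big).
\]
This proves Theorem \ref{thm}. Q.E.D.

\bigskip
\noindent{\it Proof of Corollary \ref{cor}.} Combine \eqref{major} with the second assertion of Lemma \ref{global} for $\psi=\varphi$. Q.E.D.

\section{Further remarks}

The equation entered only through \eqref{major} and the inequality $\Delta\varphi\ge-n$, so the estimate holds for every $C^2$ function with $\sup_X\varphi=0$ and these two properties. The modulus of continuity of the second derivatives affects how large $d$ must be in the proof of Lemma \ref{count}, but it disappears in the limit $d\to\infty$.

As in \cite{GP}, the localization uses the strict positivity of $\omega$, and we claim no uniformity for degenerating background forms. The argument also needs holomorphic coordinates. The further results of \cite{GP} for other settings, such as equations with gradient terms or on almost-complex manifolds, are not treated here.

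\end{document}
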